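\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Lattice tilings of Hilbert spaces without recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
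De Bernardi, Russo, and Somaglia proved that, if $\Gamma^\omega=\Gamma$, then $\ell_2(\Gamma)$ is tiled by the translates of a symmetric bounded convex body along a subgroup. We give a short and self-contained proof that uses neither transfinite recursion nor Kottman's constant. The subgroup is generated by the vectors $x+e_{\sigma(x)}$, where $x$ ranges over the whole space and $\sigma(x)$ is a new coordinate attached to $x$. This group is separated in the supremum norm, and we observe that this suffices for nearest points to exist. A variant of the definition gives a point-countable tiling.
\end{abstract}
\maketitle

\section{Introduction}

A family of convex bodies tiles a normed space if its union is the whole space and no two members share an interior point. One speaks of a \emph{lattice tiling} when the tiles are the translates of one body by the elements of a discrete subgroup. In $\R^n$, the Voronoi cells of any lattice of full rank form such a tiling.

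In infinite dimensions, tilings by bounded bodies are harder to come by. The unit ball of $c_0$ gives one, but by a theorem of Corson \cite{Corson} an infinite-dimensional reflexive space has no locally finite covering by bounded convex bodies. Klee \cite{Klee1} partitioned $\ell_1(\Gamma)$ into closed unit balls when $\Gamma^\omega=\Gamma$, and Preiss \cite{Preiss} tiled $\ell_2$ by convex bodies with uniformly controlled inner and outer radii. Fonf and Lindenstrauss \cite{FL} asked whether the translates of a single bounded convex body can tile an infinite-dimensional reflexive space. (They required separability; the version in \cite{GMZ} does not.) The non-separable question was settled by De Bernardi, Russo, and Somaglia, whose main theorem \cite[Theorem~A]{DRS} reads as follows.

\begin{mainth}\label{A}
Let $\Gamma$ be an infinite cardinal with $\Gamma^\omega=\Gamma$. There are a symmetric bounded convex body $V$ and a discrete subgroup $\D$ of $\ell_2(\Gamma)$ such that $\{d+V\}_{d\in\D}$ is a tiling. In particular, $\ell_2(\Gamma)$ has a lattice tiling by the unit balls of an equivalent norm.
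\end{mainth}

The purpose of this note is to give a simpler proof. As in \cite{DRS}, the tile is the Voronoi cell of a subgroup. The difficulty is to make the cells cover the space, that is, to ensure that every vector has a nearest point in the subgroup. In \cite{DRS} nearest points come from a lemma of Klee, which applies to $1$-dense sets whose separation is at least the Kottman constant $\sqrt2$ of the space. To reach this separation, the group is built by a recursion of length $\Gamma$. Each vector in turn is tested against the group obtained so far, a generator is added or withheld accordingly, and the separation is verified again by cases. We know of no other proof of Theorem~\ref{A}. Later work extends the recursive construction to other spaces \cite{DRSS1} and examines the role of the cardinal in the case of $\ell_1(\Gamma)$ \cite{DRSS2,KS}.

Our observation is that separation $\sqrt2$ is unnecessary. Separation $1$ is enough, provided that it is witnessed by a single coordinate (Corollary~\ref{cor:prox}). Hence all that we need is the following.

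\begin{mainth}\label{B}
Let $\Gamma$ be an infinite cardinal with $\Gamma^\omega=\Gamma$. Then $\ell_2(\Gamma)$ has a $1$-dense subgroup $\D$ such that $\|d\|_\infty\geq1$ for every non-zero $d\in\D$.
\end{mainth}

For this, no vector has to be tested or discarded, and the group can be written down at once. We attach to each $x$ its own index $\sigma(x)$, lying above the support of $x$, and take the group generated by \emph{all} the vectors $x+e_{\sigma(x)}$. It is $1$-dense by definition, and each non-zero element has a leading coordinate that is a non-zero integer.

Several ingredients are borrowed. Moving a vector by one unit in an unused coordinate is Klee's idea \cite{Klee1}, and its use for subgroups is due to \cite{DRS}. The construction closest to ours is the recursion in \cite[Section~5]{DRS}, which adds a generator at every step and gives $1$-separated, $(1+\varepsilon)$-dense subgroups (for separable spaces, see also \cite{DOSZ}); it is not used there to obtain nearest points or tilings. The passage to Voronoi cells is classical, see \cite{Klee2} and \cite[Proposition~2.3]{DRS}. The count of signs in Lemma~\ref{lem:signs} is the usual proof of Tuza's inequality for weakly cross-intersecting set pairs \cite{Tuza}. What we add is the criterion in the supremum norm and the resulting direct definition of the lattice. None of the cited results is needed in the proofs.

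Section~\ref{sec:prelim} treats Voronoi cells and nearest points. Section~\ref{sec:main} begins with the proofs of Theorems~\ref{B} and~\ref{A}; the rest of it is optional, and recovers two additional features of the tiling in \cite{DRS}. Section~\ref{sec:problems} recalls two open questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\X=\ell_2(I)$ is a real Hilbert space with norm $\|\cdot\|$, closed unit ball $B_\X$, and canonical basis $(e_i)_{i\in I}$. Every $x\in\X$ has countable support $\supp(x)$, and $\|x\|_\infty\coloneqq\max_{i\in I}|x(i)|\leq\|x\|$. A \emph{convex body} is a closed convex set with non-empty interior. A subgroup $\D$ of $\X$ is \emph{$r$-separated} if its non-zero elements have norm at least $r$. It is \emph{$1$-dense} if $\X=\D+B_\X$, and \emph{proximinal} if every vector of $\X$ has a nearest point in $\D$. Its \emph{Voronoi cell} is
\begin{align*}
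V&\coloneqq\{x\in\X\colon \|x\|\leq\|x-d\|\text{ for all }d\in\D\}\\
&=\{x\in\X\colon 2\langle x,d\rangle\leq\|d\|^2\text{ for all }d\in\D\}.
\end{align*}
Thus $x\in d+V$ exactly when $d$ is a point of $\D$ nearest to $x$.

\begin{proposition}\label{prop:voronoi}
If the subgroup $\D$ is $1$-separated, $1$-dense, and proximinal, then $V$ is a symmetric convex body with $\frac12B_\X\subseteq V\subseteq B_\X$, and $\{d+V\}_{d\in\D}$ is a tiling.
\end{proposition}

\begin{proof}
The set $V$ is an intersection of closed half-spaces, and it is symmetric since $\D=-\D$. If $\|x\|\leq\frac12$ and $d\in\D$, then $2\langle x,d\rangle\leq\|d\|\leq\|d\|^2$, so $x\in V$. If $x\in V$, then $\|x\|=\dist(x,\D)\leq1$. The sets $d+V$ cover $\X$ by proximinality. For $d\neq h$, the points of $(d+V)\cap(h+V)$ are equidistant from $d$ and $h$. They therefore lie in a closed hyperplane, which has empty interior.
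\end{proof}

The next lemma is our source of nearest points.

\begin{lemma}\label{lem:signs}
Let $0<r<1$ and $Y\subseteq B_\X$. Suppose that $\|y\|_\infty\leq r$ for all $y\in Y$ and that $\|y-z\|_\infty\geq1$ for all distinct $y,z\in Y$. Then $Y$ is finite.
\end{lemma}

\begin{proof}
For $y\in Y$, the set $S_y\coloneqq\{i\in I\colon|y(i)|\geq1-r\}$ has at most $k\coloneqq(1-r)^{-2}$ elements. Give the indices independent fair random signs, and let $E_y$ be the event that each $i\in S_y$ receives the sign of $y(i)$. Its probability is at least $2^{-k}$.

If $y\neq z$, pick $i$ with $|y(i)-z(i)|\geq1$. As $y(i),z(i)\in[-r,r]$, these two numbers have opposite signs and both have modulus at least $1-r$. Hence $E_y$ and $E_z$ are disjoint, and so $|Y|\leq2^k$.
\end{proof}

\begin{corollary}\label{cor:prox}
If $\D$ is a $1$-dense subgroup of $\X$ and $\|d\|_\infty\geq1$ for every non-zero $d\in\D$, then $\D$ is proximinal.
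\end{corollary}

\begin{proof}
Let $x\in\X$. If $\dist(x,\D)=1$, the distance is attained because $\D$ is $1$-dense. Otherwise, take $r$ with $\dist(x,\D)<r<1$. The non-empty set $(x-\D)\cap rB_\X$ is finite by Lemma~\ref{lem:signs}, so it has an element of least norm.
\end{proof}

\section{Discrete subgroups and lattice tilings in \texorpdfstring{$\ell_2(\Gamma)$}{l2(Gamma)}}\label{sec:main}

\subsection{The lattice and the tiling}
Fix an infinite cardinal $\Gamma$ with $\Gamma^\omega=\Gamma$. Since $\Gamma\geq2^\omega\geq\omega_1$, the set $I\coloneqq\Gamma\times\omega_1$ has cardinality $\Gamma$, and we may work in $\X=\ell_2(I)$. We call the second component of an index $i\in I$ its \emph{level}.

\begin{proof}[Proof of Theorem~\ref{B}]
A vector of $\X$ is determined by a countable subset of $I\times\R$, so $|\X|\leq\Gamma^\omega=\Gamma$ and there is an injection $j\colon\X\to\Gamma$. As supports are countable, for each $x\in\X$ there is $\alpha(x)<\omega_1$ strictly greater than the level of every index in $\supp(x)$. Put $\sigma(x)\coloneqq(j(x),\alpha(x))\in I$, and let
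\[
\D\coloneqq\text{the subgroup generated by }\{x+e_{\sigma(x)}\colon x\in\X\}.
\]

Each $x\in\X$ is at distance $1$ from $x+e_{\sigma(x)}$, so $\D$ is $1$-dense. A non-zero $d\in\D$ has the form
\[
d=\sum_{x\in F}n_x\,(x+e_{\sigma(x)}),
\]
where $F\subseteq\X$ is finite and non-empty and the $n_x$ are non-zero integers. Choose $z\in F$ with $\alpha(z)$ as large as possible. The index $\sigma(z)$ has level $\alpha(z)$, so it lies outside the support of every $x\in F$. It also differs from $\sigma(x)$ for $x\neq z$, because $j$ is injective. Hence $d(\sigma(z))=n_z$, and $\|d\|_\infty\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The group $\D$ is $1$-separated and $1$-dense, and it is proximinal by Corollary~\ref{cor:prox}. Proposition~\ref{prop:voronoi} gives the tiling. The Minkowski functional of $V$ is an equivalent norm with closed unit ball $V$.
\end{proof}

\subsection{Two refinements}
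The proof of Theorem~\ref{A} is complete. It is also shown in \cite{DRS} that the tile constructed there contains $2^{-1/2}B_\X$, and that each vector lies in at most countably many tiles. We indicate how each of these properties can be obtained in the present setting.

\begin{remark}
Our group contains the unit vector $e_{\sigma(0)}$, so it is not $\sqrt2$-separated. The better constant is what the recursion of \cite{DRS} provides, and it is recovered by applying their selection rule level by level. For $\beta<\omega_1$, let $\D_\beta$ be generated by the vectors $x+e_{\sigma(x)}$ for which $\alpha(x)<\beta$ and $x$ has been retained; then retain those $x$ with $\alpha(x)=\beta$ and $\dist(x,\D_\beta)\geq1$. The subgroup $\bigcup_\beta\D_\beta$ of $\D$ is still $1$-dense. Each of its non-zero elements is $h+\sum_{x\in F}n_x(x+e_{\sigma(x)})$, where $h\in\D_\beta$ and $F\neq\emptyset$ consists of retained vectors with $\alpha(x)=\beta$, and $n_x\neq0$. Its squared norm is
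\[
\Big\|h+\sum_{x\in F}n_xx\Big\|^2+\sum_{x\in F}n_x^2\geq2,
\]
since the first term is at least $1$ whenever the second equals $1$. The corresponding Voronoi cell therefore contains $2^{-1/2}B_\X$.
\end{remark}

Point-countability, proved in \cite[Proposition~3.5]{DRS} by means of a result on uncountable separated sets, needs no selection rule. It is enough to take the vectors $x$ from a cube. The rounding step below is modelled on Babai's nearest plane algorithm \cite{Babai}.

\begin{proposition}
The tiling in Theorem~\ref{A} can be chosen so that each vector belongs to at most countably many tiles.
\end{proposition}

\begin{proof}
Let $Q\coloneqq\{x\in\X\colon-\frac12\leq x(i)<\frac12\text{ for all }i\in I\}$. Put $u_i\coloneqq x$ if $i=\sigma(x)$ with $x\in Q$, and $u_i\coloneqq0$ if $i\notin\sigma(Q)$. Let $\G$ be the group generated by the vectors $u_i+e_i$, $i\in I$. Each $u_i$ is supported on levels below that of $i$. Looking at an index of highest level, as before, we get $\|g\|_\infty\geq1$ for every non-zero $g\in\G$. In particular, a coset of $\G$ has at most one point in $Q$.

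Suppose that some coset $C$ misses $Q$. Then each $y\in C$ has a finite non-empty set of \emph{bad} indices $i$, those with $y(i)\notin[-\frac12,\frac12)$. Choose $y\in C$ for which the highest level $\beta$ of a bad index is least. For each bad $i$ of level $\beta$, subtract from $y$ the integer multiple of $u_i+e_i$ that brings the $i$-th coordinate into $[-\frac12,\frac12)$. The result is an element of $C$ with no bad index of level $\beta$ or higher, a contradiction.

So every coset $C$ contains exactly one $x\in Q$, and hence contains $-e_{\sigma(x)}$. Thus $\G$ is $1$-dense, and its Voronoi cells tile $\X$ by Corollary~\ref{cor:prox} and Proposition~\ref{prop:voronoi}.

The tiles containing a point of $C$ correspond to the elements of least norm in $C$. If $C=\G$, there is just one. Otherwise $x\neq0$, and it suffices to show that $C\cap B_\X$ is countable. If $-e_i\in C$, then $u_i\in C\cap Q$, so $u_i=x$ and $i=\sigma(x)$. Applying this also to $-C$, we see that $C$ contains at most two vectors of the form $\pm e_i$. Every other $y\in C\cap B_\X$ satisfies $\|y\|_\infty\leq1-1/n$ for some integer $n\geq2$, and by Lemma~\ref{lem:signs} there are only finitely many such $y$ for each $n$.
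\end{proof}

\section{Open Problems}\label{sec:problems}

Our argument has no bearing on the separable case, since it gives each vector a coordinate of its own. It also does not show whether countability can be improved to finiteness in the last proposition. As far as we know, the following questions from \cite[Section~6]{DRS} are still open.

\begin{problem}
Is there a bounded convex body whose translates tile the separable space $\ell_2$?
\end{problem}

\begin{problem}
For some infinite $\Gamma$, is there a tiling of $\ell_2(\Gamma)$ by balls of an equivalent norm in which each vector lies in only finitely many tiles?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Babai} L.~Babai, \emph{On Lov\'asz' lattice reduction and the nearest lattice point problem}, Combinatorica \textbf{6} (1986), 1--13.

\bibitem{Corson} H.H.~Corson, \emph{Collections of convex sets which cover a Banach space}, Fund. Math. \textbf{49} (1961), 143--145.

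\bibitem{DRSS1} C.A.~De~Bernardi, T.~Russo, \c{S}.~Sezgek, and J.~Somaglia, \emph{Packings in classical Banach spaces}, arXiv:2602.12934.

\bibitem{DRSS2} C.A.~De~Bernardi, T.~Russo, \c{S}.~Sezgek, and J.~Somaglia, \emph{Tilings and coverings by balls in $\ell_1$}, arXiv:2604.15092.

\bibitem{DRS} C.A.~De~Bernardi, T.~Russo, and J.~Somaglia, \emph{Lattice tilings of Hilbert spaces}, arXiv:2505.04267.

\bibitem{DOSZ} S.J.~Dilworth, E.~Odell, Th.~Schlumprecht, and A.~Zs\'ak, \emph{Coefficient quantization in Banach spaces}, Found. Comput. Math. \textbf{8} (2008), 703--736.

\bibitem{FL} V.P.~Fonf and J.~Lindenstrauss, \emph{Some results on infinite-dimensional convexity}, Israel J. Math. \textbf{108} (1998), 13--32.

\bibitem{GMZ} A.J.~Guirao, V.~Montesinos, and V.~Zizler, \emph{Open problems in the geometry and analysis of Banach spaces}, Springer, 2016.

\bibitem{Klee1} V.~Klee, \emph{Dispersed Chebyshev sets and coverings by balls}, Math. Ann. \textbf{257} (1981), 251--260.

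\bibitem{Klee2} V.~Klee, \emph{Do infinite-dimensional Banach spaces admit nice tilings?}, Studia Sci. Math. Hungar. \textbf{21} (1986), 415--427.

\bibitem{KS} P.~Koszmider and P.~Szewczak, \emph{On disjoint tilings of $\ell_1(\kappa)$ by star-shaped bodies}, arXiv:2609.35180.

\bibitem{Preiss} D.~Preiss, \emph{Tilings of Hilbert spaces}, Mathematika \textbf{56} (2010), 217--230.

\bibitem{Tuza} Zs.~Tuza, \emph{Inequalities for two set systems with prescribed intersections}, Graphs Combin. \textbf{3} (1987), 75--80.

\end{thebibliography}

\end{document}
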